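# Pressure dip and force chains in weakly polydisperse frictionless piles: an exact asymptotic solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static two dimensional piles of stiff frictionless discs with small random size differences, resting on a bumpy bottom. Contacts may open and close, and no rule for force transmission is assumed. Within the approximation of small displacements we solve the model for large piles whose size fluctuations are small compared with the gap between the bottom particles. The force chains are then nearly optimal paths of last passage percolation. This yields a nonlinear relation between the stress components with no free parameter. It also yields the profile of a pressure dip, which appears in single piles, for every slope up to 60°, without a threshold in polydispersity. In the same limit a vanishing fraction of the particles carries almost all of the load. For the 60° pile we prove a central pressure deficit of finite relative size for every gap, including zero.

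## I. Introduction

The pressure under a sandpile can have a minimum below the apex [1]. Equal discs with four contacts each show no such dip [2]. Luding [3] found in simulations that a dip can appear without friction when the contact network is allowed to change. In particular, small random size differences produced force chains and, if large enough, a dip in the pressure averaged over many piles.

Later analytical work treated ordered piles or fixed contacts. Oron and Herrmann [4] solved small monodisperse piles by computer algebra. Huntley [5] obtained a dip from elastic distortion or an imposed size gradient, and Head [6] treated weak polydispersity on a fixed contact network. Continuum theories obtain the pressure from a postulated relation between the stress components [7].

The closest work is that of Ouaguenouni and Roux [8] and Roux [9]. They showed that the contacts of rigid, slightly polydisperse discs are selected by an optimization problem, and solved it numerically. Roux also pointed out the analogy with optimal paths on a lattice. To our knowledge, neither the stress relation nor the dip has been derived for a disordered pile that selects its own contacts.

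Here we derive both. We define the model in Sec. II and prove matching bounds for the optimization problem in Sec. III. Section IV contains the results on the stresses, and Sec. V discusses their range of validity.

## II. Model Aspects

### A. Geometry and Boundary Conditions

We label the sites of a triangular lattice by $v=(i,j)\in\mathbb Z^2$. The row number $t=i+j$ increases downwards, and $x=(i-j)/2$ is the horizontal coordinate. The mobile discs occupy $0\le t<N$, $|x|\le at$, and row $N$ is fixed. Here $a\ge1/2$ is a constant. The slopes 60° and 30° of Ref. [3] correspond to $a=1/2$ and $a=3/2$. After division by $N$ the pile fills the triangle $\Omega=\{|x|\le at,\ 0\le t\le1\}$. Functions on $\Omega$ are evaluated at the scaled position of a site or bond.

Each disc has weight $w$ and diameter $d_0+s\xi_v$. The $\xi_v$ are independent, identically distributed and bounded, with mean 0 and variance 1. For convenience we define them on all of $\mathbb Z^2$. The bottom particles have spacing $d_0(1+c)$, with $c\ge0$. Contacts are repulsive linear springs of stiffness $k_0$.

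Throughout we use the approximation of small displacements [9]. Overlaps are taken to first order in $c$ and $s/d_0$, and forces act along the undistorted lattice directions. Two dimensionless numbers remain,

$$g=cd_0/s,\qquad \kappa=\sqrt3\,k_0s/w .$$

For diameters uniform in $d_0[1-r/2,1+r/2]$, as in Ref. [3], we have $g^2=12c^2/r^2$. Rigid discs, $\kappa=\infty$, are included.

Except in Sec. IV B we consider the limit

$$g\to\infty,\qquad N/g^2\to\infty,\qquad \kappa/(Ng)\to\infty. \tag{1}$$

The length $g^2$ is the number of discs in a line whose size fluctuations add up to one gap. For a random quantity, $o(1)$ means that its mean modulus tends to zero. The letter $C$ denotes constants independent of $g$ and $N$.

### B. Variational Method

Forces are measured in units of $w/\sqrt3$. Disc $(i,j)$ presses on $(i,j+1)$ with force $p(i,j)$ and on $(i+1,j)$ with force $q(i,j)$. The horizontal force between these two lower discs is $h(i,j)$. Force balance reads

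$$\begin{aligned}p(i,j)&=p(i,j-1)+1+h(i,j-1)-h(i-1,j),\\ q(i,j)&=q(i-1,j)+1+h(i-1,j)-h(i,j-1).\end{aligned}\tag{2}$$

Absent bonds, and bonds within the fixed row, carry no force. We call a nonnegative solution of Eq. (2) a *network*.

Let $p^0,q^0$ be the solution with $h=0$. Summing Eq. (2) gives

$$p=p^0+U(i,j)-U(i-1,j)-h(i,j),\qquad U(i,j)=\sum_{j'\le j}h(i,j'). \tag{3}$$

Every statement about $p$ has a mirror image for $q$.

The force $p^0$ counts the discs on the line $i=\text{const}$ from the given site up to the surface. Hence $p^0=NP+O(1)$ and $q^0=NQ+O(1)$, where

$$P(x,t)=\min\Big\{\frac{at-x}{a+1/2},\frac{at+x}{a-1/2}\Big\},\qquad Q(x,t)=P(-x,t).$$

The second entry is omitted for $a=1/2$. We also define

$$H=\big(\sqrt P+\sqrt Q\big)^2 .$$

Before the discs are displaced, the bond $b=vv'$ has overlap $e_b=(\xi_v+\xi_{v'})/2$ in units of $s$, reduced by $g$ if $b$ is horizontal. Among all networks $f=(p,q,h)$, the equilibrium one maximizes [9]

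$$J-\frac1{2\kappa}\sum_bf_b^2,\qquad J=\sum_be_bf_b. \tag{4}$$

To see this, let $y_b$ be the bond extensions in equilibrium. Then $e_b-y_b-f_b/\kappa\le0$, with equality where $f_b>0$. For any other network $f'$, virtual work gives $\sum y_b(f'_b-f_b)=0$. Thus $\sum(e_b-f_b/\kappa)(f_b'-f_b)\le0$, and concavity proves the claim.

Collecting the terms of $J$ by site and using Eq. (2), we find

$$J=I-g\sum h+O\Big(N^2+\sum h\Big),\qquad I=\sum_v\xi_v(p_v+q_v). \tag{5}$$

## III. Contacts

### A. Single Force Chains

The first line of Eq. (2) is a conservation law. Every disc emits one unit of load, which flows down the lines $i=\text{const}$. A horizontal contact moves the amount $h$ from line $i+1$ to line $i$, and we call such a step a *jump*.

This flow has no cycles, so it is a superposition of directed paths from the discs to the bottom. We call them $p$-chains, and define $q$-chains in the same way. The two families are coupled, because both must send the same load through every horizontal contact.

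Let the weight $W$ of a chain be the sum of $\xi$ over the sites from which it steps down. Then $I$ is the sum of load times weight over all chains.

Let $T_n$ be the largest weight of a chain that crosses $M$ rows within $n$ given adjacent lines. Let $T_{n,k}$ be the largest total weight of $k$ disjoint such chains. By Donsker's theorem, $T_{n,k}/\sqrt M$ converges as $M\to\infty$ to the corresponding functional $D_{n,k}$ of independent Brownian motions. We write $D_n=D_{n,1}$.

We use the following known theorem, in the form of Theorem 1 of Ref. [11]; see also Ref. [10]. *The $D_{n,k}$ are jointly distributed as the sums of the $k$ largest eigenvalues of the $n\times n$ corners of a matrix from the Gaussian unitary ensemble with entries of unit variance.* We need four standard properties.

(a) $\mathbb ED_n/\sqrt n\to2$, and $\mathbb ED_n\le2\sqrt n$. The bound follows from the limit, since joining $l$ chains gives $\mathbb ED_{ln}\ge\sqrt l\,\mathbb ED_n$.

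(b) $D=D_{n,k}/k$ is a 1-Lipschitz functional of white noise. Hence $\mathbb Ee^{\lambda(D-\mathbb ED)}\le e^{\lambda^2/2}$.

(c) For $n\ne n'$, the difference $D_n-D_{n'}$ has a density.

(d) For fixed $\alpha>0$, $k\ge\alpha n$ and large $n$, the semicircle law gives $\mathbb ED_{n,k}/k\le(2-c_0\alpha^{2/3})\sqrt n$, with an absolute constant $c_0>0$.

A *window* consists of $M=\lceil Kg^2\rceil$ consecutive rows. Suppose that each jump costs a price $g\theta$. Given $\eta>0$ and a compact range of positive $\theta$, there is a $\lambda>0$ such that

$$\sum_{n\ge0}\mathbb E\,e^{\lambda(T_{n+1}/g-\theta n)}\le e^{\lambda K(1/\theta+\eta)} \tag{6}$$

for every large $K$, once $g$ is large enough.

To prove this, first replace $T_{n+1}/g$ by $\sqrt KD_{n+1}$. We use (a), (b) and $2\sqrt{K(n+1)}\le K/(\theta-\epsilon)+(\theta-\epsilon)(n+1)$. The sum is then at most

$$(1-e^{-\lambda\epsilon})^{-1}\exp\big[\lambda K/(\theta-\epsilon)+\lambda^2K/2+\lambda\theta\big].$$

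For small $\epsilon$ and $\lambda$, and large $K$, this is less than half the right side of Eq. (6).

It remains to justify the termwise limit. Let $\Gamma\ge0$ be the largest sum of $\xi-\mu/g$ over an interval of one line in the window. Then $T_n$ is at most $\mu M/g$ plus a sum of $n$ independent copies of $\Gamma$. By Hoeffding's maximal inequality, $\Gamma/g$ has Gaussian tails uniformly in $g$. Its Brownian limit tends to zero as $\mu\to\infty$. For large $\mu$ and $g$ we therefore have $\mathbb Ee^{\lambda\Gamma/g}\le e^{\lambda\theta_{\min}/2}$, and a geometric series dominates the sum. The same estimate bounds the sum for an incomplete window by a constant.

### B. Many Chains: Upper Bound

We now divide the cost of a horizontal contact between the two families and let each chain optimize separately. Let $\theta>0$ be continuous on $\Omega$. The *value* of a $p$-chain is its weight minus the prices $g\theta$ of its jumps. Let $Y(v)$ be the largest value of a chain from $v$ to the bottom. We claim that, uniformly in $v$,

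$$Y(v)\le\frac1g\sum_{v'}\frac1{\theta(v')}+o(N/g), \tag{7}$$

where $v'$ runs down the straight line from $v$.

Divide the rows into windows. Let $\theta_l$ be the minimum of $\theta$ in window $l$ within distance $\eta N$ of this line. For chains with at most $\eta N$ jumps, replacing $\theta$ by $\theta_l$ can only increase the value. Call the resulting maximum $Y_1$. Different windows are independent. Summing over the number of jumps in each window and applying Eq. (6) gives

$$\mathbb Ee^{\lambda Y_1/g}\le C\exp\Big[\lambda K\sum_l(1/\theta_l+\eta)\Big].$$

Thus the excess of $Y_1$ over $gK\sum_l(1/\theta_l+\eta)$ has mean $O(g)=o(N/g)$.

For chains with more than $\eta N$ jumps we apply the same bound with the constant price $g\theta_{\min}/2$. Their value is at most $CN/g-g\theta_{\min}\eta N/2<0$, up to an error of the same size. Letting $\eta\to0$ proves Eq. (7).

We sum Eq. (7) over $v$, so that each site $v'$ occurs $p^0(v')$ times. We treat the $q$-chains likewise, with a price $g\theta'$. Simultaneously for all networks we obtain

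$$I\le g\sum(\theta+\theta')h+\frac{N^3}g\Big[\int_\Omega\Big(\frac P\theta+\frac Q{\theta'}\Big)+o(1)\Big]. \tag{8}$$

For a continuous $\gamma>0$ we choose

$$\theta=\frac{\gamma\sqrt{P+\eta}}{\sqrt{P+\eta}+\sqrt{Q+\eta}},\qquad\theta'=\gamma-\theta, \tag{9}$$

and let $\eta\to0$. The result is

$$Z\equiv\frac g{N^3}\Big(I-g\sum h\Big)\le\frac{g^2}{N^3}\sum(\gamma-1)h+\int_\Omega\frac H\gamma+o(1). \tag{10}$$

### C. Many Chains: Lower Bound

The upper bound ignores that both families must jump through the same contacts. We now show that this constraint costs nothing at leading order: in equilibrium,

$$\liminf\frac g{N^3}\,\mathbb EJ\ge\int_\Omega H. \tag{11}$$

The idea is to spread each jump over many contacts, so that the two families can be matched exactly.

We first take constant $P,Q>0$ and the uniform forces $p=P$, $q=Q$, $h=H/g^2$, and modify them in one square block. Fix a small $\eta>0$. We choose a large integer $n$, a small $\delta$ and a large integer $R$, in this order, and then let $g\to\infty$. Put

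$$m=\lceil\delta g^2\rceil,\qquad L=\Big\lceil\frac{nP}{H\delta}\Big\rceil,\qquad u=\frac{(1-\eta)P}L,\qquad\bar A=\frac{mH}{g^2}.$$

The block has side $Rm$ in the coordinates $(i,j)$. We divide the range of $i$ into $R$ *columns* $\mathcal I$ and the range of $j$ into $R$ *segments* $\mathcal J$, all of length $m$.

**Routes.** A *box* consists of $L$ consecutive segments and the lines $i_0,\dots,i_0+n$. These lines must lie in one column and avoid its first and last line. We use all such boxes, which overlap.

A *route* in a box is a sequence $n=z_0\ge z_1\ge\dots\ge z_L=0$. It occupies line $i_0+z_l$ during segment $l$, for $0\le l<L$. In each box we select the route of largest weight, with a fixed rule for ties.

Let $\chi(i,\mathcal J)=1$ if $\mathcal J$ is segment $l$ of the box and $z_{l+1}\le i-i_0<z_l$. Otherwise let $\chi=0$. Define

$$F(i,\mathcal J)=u\sum_{\rm boxes}(\chi-\mathbb E\chi),\qquad A(i,\mathcal J)=\bar A+F(i,\mathcal J)-\bar F(\mathcal I,\mathcal J),$$

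where $\bar F$ is the average of $F$ over the column containing $i$. Every route passes exactly once between any two adjacent lines of its box, so $\sum_{\mathcal J}F=0$. Therefore

$$\sum_{i\in\mathcal I}A(i,\mathcal J)=m\bar A,\qquad\sum_{\mathcal J}A(i,\mathcal J)=R\bar A. \tag{12}$$

The mirror construction, with $Q$ in place of $P$, gives $B(j,\mathcal I)$ with the same sums.

The variables $F$ are bounded and centered, with a finite range of dependence in $i$. By Chebyshev's inequality, all the averages $\bar F$ of both families have modulus below $m^{-1/4}$ with probability $1-o(1)$. If this event fails, we leave the block unchanged. Otherwise $A$ and $B$ are positive, because translation invariance gives $u\sum\mathbb E\chi\le un\le(1-\eta)\bar A$.

**Matching.** On the cell $\mathcal I\times\mathcal J$ we set

$$h(i,j)=\frac{A(i,\mathcal J)\,B(j,\mathcal I)}{m\bar A}. \tag{13}$$

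This is positive and $O(g^{-2})$. By Eq. (12), its sum over $j\in\mathcal J$ is $A$ and its sum over $i\in\mathcal I$ is $B$. The change of $h$ thus sums to zero along every line of either family. Hence $\sum h$ is unchanged, and the changes $\Delta p,\Delta q$ given by Eq. (3) are confined to the block and its border.

Let $\tau(j)=\sum_{j'\in\mathcal J,\,j'\le j}B(j',\mathcal I)/(m\bar A)$. It increases from 0 to 1 along the segment. If $i$ and $i-1$ lie in the same column, $\bar F$ cancels in Eq. (3), and

$$\Delta p(i,j)=u\sum_{\rm boxes}\big[(1-\tau)\zeta_l(i)+\tau\zeta_{l+1}(i)\big]+O(g^{-2}). \tag{14}$$

The sum runs over the boxes containing $j$, the index $l$ labels the segment of $j$ in the box, and

$$\zeta_l(i)=\mathbf 1\{i_0+z_l=i\}-\mathbb P(i_0+z_l=i).$$

For each $l$ these probabilities sum to at most 1 over $i_0$. Hence $\Delta p\ge-(1-\eta)P-o(1)$.

On a line where two columns meet, or at the border of the block, $F$ vanishes at both $i$ and $i-1$. There $|\Delta p|\le2\bar A+o(1)\le3H\delta$. All forces are therefore bounded, and $p\ge\eta P/2$, $q\ge\eta Q/2$.

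**Gain.** These border lines and the remainder in Eq. (14) change $I$ by $O(g^{-2})$ per site. For the main term, let $\omega$ be the largest modulus of a sum of at most $m$ consecutive $\xi$ on a line of a box.

Rounding the $n$ jumps of an optimal chain to the ends of segments shows that the selected route has weight at least $T_{n+1}-2n\omega$. Here $T_{n+1}$ refers to length $Lm$. Since $\tau$ is monotone and $\sum_{l,i}|\zeta_{l+1}-\zeta_l|\le4n$, summation by parts bounds the effect of $\tau$ by $4n\omega$. The probabilities subtracted in $\zeta_l$ contribute zero mean. One box thus raises $\mathbb EI$ by at least

$$u\,\big[\mathbb ET_{n+1}-6n\,\mathbb E\omega-o(g)\big].$$

The last term covers the discarded event, by the Cauchy–Schwarz inequality.

The product $L\delta$ stays bounded, so continuity of Brownian motion gives $\limsup_g\mathbb E\omega/g\to0$ as $\delta\to0$. There are $[1-O(L/R)-o(1)]/m$ boxes per site. By (a), the gain per site is, up to a relative error $O(\eta)$, at least

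$$\frac P{Lm}\,2\sqrt{nLm}\simeq\frac{2\sqrt{PH}}g .$$

The $q$-chains add $2\sqrt{QH}/g$, so the total is $2H/g$.

**The whole pile.** Choose finitely many small, disjoint, closed squares in the interior of $\Omega$, with sides along the $i$ and $j$ directions, that cover almost all of its area. In each square replace $P$ and $Q$ by their minima. Choose a smooth $\tilde H\ge0$, supported in the interior, that equals the resulting constant $H$ on each square and has integral close to $\int H$.

Start from $h=N\tilde H/g^2$. By Eq. (3), this changes $p^0$ by $O(N/g^2)$, and only at sites where $p^0$ exceeds a fixed multiple of $N$. The same holds for $q^0$. We thus have a deterministic network, for which $\mathbb EI=0$.

Now tile the squares with blocks and add $N$ times the modification above. The untiled fraction is $O(g^2/N)$. By Eq. (5), the new network has $g\,\mathbb EJ/N^3\ge2\int H-\int H-\epsilon$, with $\epsilon$ as small as we wish. Its forces are $O(N)$, so the elastic term in Eq. (4) is $O(N^4/\kappa)=o(N^3/g)$. This proves Eq. (11).

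## IV. Results

### A. Piles with Weak Polydispersity

#### 1. Relation between the stress components

*In the limit (1), the equilibrium forces satisfy*

$$\frac{g^2}{N^3}\sum\phi\,h=\int_\Omega\phi\,\big(\sqrt P+\sqrt Q\big)^2+o(1) \tag{15}$$

*for every continuous function $\phi$ on $\Omega$.* The error vanishes in mean modulus, so this is a statement about single piles.

For the proof, take $\gamma=1/2$ in Eq. (10). With Eqs. (5) and (11) this gives $\mathbb E\sum h=O(N^3/g^2)$. The remainder in Eq. (5) is then negligible, and $\liminf\mathbb EZ\ge\int H$. Together with Eq. (10) for $\gamma=1$, this shows

$$Z=\int_\Omega H+o(1). \tag{16}$$

Finally, $\gamma=1\pm\lambda\phi$ gives

$$\pm\frac{g^2}{N^3}\sum\phi h\ge\pm\int_\Omega\frac{\phi H}{1\pm\lambda\phi}-o(1),$$

and $\lambda\to0$ yields Eq. (15).

By Eq. (3), the macroscopic averages of $p$ and $q$ remain $NP$ and $NQ$ at leading order. The averaged forces therefore obey $h=(\sqrt p+\sqrt q)^2/g^2$. Up to a common factor, the stresses are $\sigma_{zz}=3(p+q)/4$, $\sigma_{xz}=\sqrt3(p-q)/4$ and $\sigma_{xx}=(p+q)/4+h$. To leading order,

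$$\sigma_{xx}-\frac{\sigma_{zz}}3=\frac4{3g^2}\Big(\sigma_{zz}+\sqrt{\sigma_{zz}^2-3\sigma_{xz}^2}\Big). \tag{17}$$

The size distribution enters only through its variance.

#### 2. Pressure at the bottom

Let $V(x)$ be the sum of the two forces on the bottom disc at $x$. Its vertical load is $wV/2$. For $h=0$ the value is $V^0(x)=NV_0(X)+O(1)$, where $X=x/N$ and $V_0(X)=P(X,1)+Q(X,1)$. On $|X|<1/2$ this is the known plateau [2], $V_0=4a/(2a+1)$.

A horizontal force with midpoint $(x,t)$ acts on the bottom in two places. It shifts the load $h$ one site to the left at $x-(N-t)/2$, and one site to the right at $x+(N-t)/2$. For any function $\psi$, with $\nabla\psi(y)=\psi(y+\frac12)-\psi(y-\frac12)$, we thus have exactly

$$\sum_x\psi\,(V-V^0)=\sum h\,\Big[\nabla\psi\Big(x+\frac{N-t}2\Big)-\nabla\psi\Big(x-\frac{N-t}2\Big)\Big]. \tag{18}$$

Take for $\psi$ a smooth function of $x/N$, apply Eq. (15), and integrate by parts. In the sense of such smooth averages,

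$$\frac VN=V_0+\frac{V_1}{g^2}+o(g^{-2}),\qquad V_1(X)=\Phi'(X)+\Phi'(-X). \tag{19}$$

Here $\Phi(X)=\int_0^1H(X+\frac{1-t}2,t)\,dt$, with $H=0$ outside $\Omega$. The derivatives are understood as distributions.

The function $H$ is homogeneous of degree one. With $H_1(y)=H(y,1)$, substitution gives for $|X|<1/2$

$$\Phi(X)=\big(X+\tfrac12\big)^2\int_X^a\frac{H_1(y)\,dy}{(y+\frac12)^3},\qquad\Phi'''(X)=-\frac{H_1''(X)}{X+\frac12}.$$

In this range $H_1(X)=4\big(a+\sqrt{a^2-X^2}\big)/(2a+1)$. We obtain our main result,

$$V_1''(X)=\frac{4a^2}{(2a+1)\,(\frac14-X^2)\,(a^2-X^2)^{3/2}}>0,\qquad|X|<\tfrac12. \tag{20}$$

*For every slope up to 60°, weak polydispersity turns the whole plateau into a strictly convex dip, with its minimum below the apex.*

The curvature comes entirely from the term $2\sqrt{PQ}$ in $H$, that is, from the square root in Eq. (17). The linear part of that relation would leave the plateau flat.

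#### 3. Comparison of different slopes

For $a>1/2$, put $\nu=\sqrt{a^2-1/4}$. The depth of the dip is $g^{-2}\int_0^{1/2}(\frac12-X)V_1''\,dX$. Relative to the plateau it equals

$$\frac a{g^2\nu^2}\Big[\frac1\nu\ln\Big(1+\frac\nu a\Big)-\frac{a-\nu}{a^2}\Big]. \tag{21}$$

For the 30° pile this is $0.324/g^2$, or $0.027\,(r/c)^2$.

For the 60° pile, $V_0=1$ and the integral for $\Phi$ gives

$$V_1(X)=-1+\frac43\,\frac{8X^2-1}{\sqrt{1-4X^2}} .$$

In addition, $V_1$ has a point load $1/2$ at each corner. The central pressure is reduced by the fraction $7/(3g^2)$.

### B. Arbitrary Spacing of the Bottom Particles

Now fix any $g\ge0$, and let $N\to\infty$ with $\kappa/N\to\infty$. This includes $c=0$, where there is no small parameter. *There is a constant $c_1>0$ such that, for large $N$,*

$$\mathbb E\sum_xx^2(V-V^0)=2\,\mathbb E\sum(N-t)\,h\ge c_1N^4. \tag{22}$$

The equality is Eq. (18) with $\psi=x^2$. For the inequality, take the trial network of Sec. III C for a large fixed $g_0\ge g$. Its $J$ can only increase when $g_0$ is lowered to $g$. The equilibrium therefore has $\mathbb EJ\ge c_2N^3$ with $c_2>0$.

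Give a step $vv'$ of a chain the weight $(\xi_v+\xi_{v'})/2$ if it goes down, and half of that if it is a jump. Since $g\ge0$, $J$ is at most the sum of load times weight over both families. Every chain has at most $CN$ steps.

Cut each chain where it reaches row $\lceil(1-\beta)N\rceil$. The lower part has at most $\beta N$ downward steps. Call the upper part *straight* if it has at most $\beta N$ jumps. The number of possible lower parts and straight upper parts is at most $CN^3\sum_{l\le\beta N}\binom{CN}l$. Its exponential growth rate vanishes with $\beta$.

Given $\epsilon>0$, choose $\beta$ small. By Hoeffding's inequality, all these parts then have weight at most $\epsilon N$, except with exponentially small probability. The other upper parts have weight at most $CN$ and total load at most $\sum_{\rm upper}h/(\beta N)$ per family. Therefore

$$c_2N^3\le C\epsilon N^3+\frac C\beta\,\mathbb E\sum_{\rm upper}h .$$

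We take $C\epsilon<c_2/2$. Since $N-t\ge\beta N$ in the upper rows, Eq. (22) follows.

Thus any polydispersity moves the load outwards by a macroscopic amount. For the 60° pile, $V^0=N$ on the whole bottom. As the total load is fixed, the left side of Eq. (22) equals

$$\int_0^{N/2}2y\;\mathbb E\sum_{|x|\le y}(N-V)\,dy .$$

Some central interval therefore lacks a mean load of at least $4c_1N^2$. This is a fixed fraction of the weight of the pile.

### C. The Stress Network

We return to the limit (1). *For every $\epsilon>0$, the expected fraction of discs with $p+q>\epsilon N$ tends to zero.*

The mean of $p+q$ over the pile is of order $N$. A vanishing fraction of the discs therefore carries almost all of the vertical stress. The proof shows that the chains merge, because disjoint optimal paths are rarely close together. We borrow this idea from work on last passage percolation [13].

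It suffices to treat $p$. We use the prices (9) with $\gamma=1$, so that $\theta\le1$. The *slack* of a part of a chain from $v$ to $v'$ is $Y(v)-Y(v')$ minus its value. Slack is nonnegative and additive along a chain. By Eqs. (7) and (16), the mean sum of load times slack is an arbitrarily small multiple of $N^3/g$ if $\eta$ is small.

Divide the rows into windows. A *piece* is the part of a chain from its arrival in the first row of a window, its *entry*, to its arrival in the row below the window, its *exit*. A piece with $n$ jumps is *good* if

$$K/16<n+1,\qquad n\le C_1K,\qquad\text{slack}\le\delta g .$$

We choose the constants in the following order: $C_1$ and $\Lambda$ large, $\beta$ small, $K$ large, $\delta$ small, $\eta$ small. Then we take the limit (1).

**Most of the load is on good pieces.** The total load of all pieces is $O(N^3/M)$. Each of the three conditions excludes, in the mean, only a small multiple of $N^3/M$.

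- Pieces with $n>C_1K$ carry at most $\sum h/(C_1K)$, whose mean is $O(N^3/(C_1M))$.
- To pieces with $n+1\le K/16$ we award a bonus $gK/4$. For them $2\sqrt{K(n+1)}+K/4\le3K/4<K/\theta$, so Eq. (6) remains valid with the bonus. Hence Eq. (8) holds with the total bonus added on the left, with an error that is small compared with $N^3/g$ for large $K$. By Eq. (16), the total bonus is then small on that scale. Division by $gK/4$ gives the claim.
- For pieces with slack above $\delta g$, the claim follows from the bound on the total slack.

Chains that start within the window under consideration contribute $O(N^2)$ in total, which is negligible. So, apart from a small multiple of $N^2/M$ exceptions, every line that leaves a window with $p>\epsilon N$ is the exit of a good piece.

It remains to show that the expected number of such exits in one window is a small multiple of $N$. Shifting the grid of windows then covers all but $O(M)$ rows. We may ignore the $O(M)=o(N)$ lines near the surface.

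**Different exits give disjoint pieces.** Call an entry *ambiguous* if two possible pieces start there and have different exits, at most $2C_1K$ jumps each, and slack at most $2\delta g$ each.

The price varies only by $o(g)$ along such pieces. Ambiguity thus forces some difference $T_{n+1}-T_{n'+1}$ to lie within $3\delta g$ of a number determined by the rows below the window. That number is independent of the window. By (c), the limiting probability of ambiguity vanishes as $\delta\to0$. Each entry leads to at most $C_1K+1$ exits of good pieces, so we can discard the ambiguous entries.

Choose one remaining good piece for each exit. These pieces are disjoint. If two of them met, exchanging their tails would make an entry ambiguous.

**Disjoint pieces are sparse.** Disjoint pieces are ordered from left to right. Group them into consecutive sets of $k=\lceil\beta K\rceil$. Groups whose entries or exits span more than $\Lambda k$ lines contain at most $CN/\Lambda$ pieces in total.

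Any other group occupies $n_+$ adjacent lines, with $K/16\le n_+\le2C_1K$. Each of its pieces could have used the central $n_-=n_+-2\Lambda k$ lines. Since its slack is small,

$$T_{n_+,k}/k\ge T_{n_-}-2\delta g. \tag{23}$$

On the other hand, (d) and (a) give for large $K$

$$\frac{\mathbb ED_{n_+,k}}k\le\Big[2-c_0\Big(\frac\beta{2C_1}\Big)^{2/3}\Big]\sqrt{n_+},\qquad\mathbb ED_{n_-}\ge(2-C\Lambda\beta)\sqrt{n_+}.$$

For small $\beta$ the second mean exceeds the first by an amount of order $\sqrt K$. By (b), Eq. (23) then has limiting probability at most $e^{-c_3K}$ for a given set of lines, with $c_3>0$.

We sum over the position and the number of the lines. The expected number of pieces in such groups is at most $CNK^2e^{-c_3K}$. This is a small multiple of $N$ for large $K$, which completes the proof.

## V. Discussion and Conclusion

The simulations of Ref. [3] showed a dip after averaging, for sufficiently large size fluctuations. We find that large stiff piles need neither an average over samples nor a minimum polydispersity. The pile need only be much higher than $g^2$ rows. Equations (19)–(21) then give the shape and the depth of the dip.

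The mechanism is geometrical. The load prefers lines of slightly oversized discs, and it can change lines only through horizontal contacts. A family of chains with load $p$ gains $2\sqrt{ph}$ per site in this way. This is the square-root law of directed percolation near an axis [12]. The matching in Eq. (13) allows both families to realize their gains at once, and their sum produces the nonlinear relation (17).

The fluctuations differ from those of the scalar model of Ref. [14], which generically has an exponential tail on the scale of the mean force. By Sec. IV C, the distribution of $p/N$ over the pile collapses onto zero while its mean stays positive. All moments of order greater than one diverge in the limit (1). No exponential tail bound can therefore hold uniformly in the polydispersity.

All our statements are made within the approximation of small displacements, and the explicit profile requires large $g$. The polydisperse simulations of Ref. [3] used a 30° pile with $c=0$ and finite stiffness. For that geometry we have proved a macroscopic outward shift of the load in the stiff limit, but not a central minimum. The profile at finite $g$ remains open, as does the exponent $-1/2$ reported there for small stresses.
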